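\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Turn-Arounds in the Warp Factor and the Number of Light Gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Two $AdS_4$ branes in an $AdS_5$ bulk support an ultralight graviton, whose existence has been attributed to the turn-around in the warp factor. We prove an optimal form of this statement for an arbitrary five-dimensional warp factor $e^A$, with any number of branes and no energy condition. If $\Delta_s$ is the depth of the $s$-th deepest turn-around of $A$, the KK masses obey
\[
\frac{m_{s+1}-m_s}{m_{s+1}+m_s}<\frac{2}{\pi}\arctan e^{3\Delta_s/2}.
\]
We also find the optimal bound on every other ratio of masses. Conversely, for $AdS_4$ slices obeying the null energy condition, each deep turn-around produces a light graviton. For a single turn-around, the couplings of the two gravitons are fixed by the warped volumes on its two sides, with a universal error. Finally, in the two-brane model the first KK mass stays finite when a brane reaches the turn-around, contrary to an earlier claim.
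\end{abstract}

\section{Introduction}

In the Randall--Sundrum model \cite{rs}, long-range gravity is carried by one graviton, with a roughly evenly spaced KK tower above it. Other brane worlds contain a massive graviton far lighter than the rest of the tower. Examples are the $+-+$ model \cite{pmp}, the Karch--Randall model \cite{kr}, and the model of Kogan, Mouslopoulos and Papazoglou with two $AdS_4$ branes \cite{big}. In each of them the warp factor has a turn-around, a point where it stops falling and starts to rise.

Thambyahpillai \cite{th} varied the position of the second $AdS_4$ brane and reached two conclusions. The second graviton owes its existence to the turn-around, and the two gravitons are comparably important only if the turn-around lies about halfway between the branes. These conclusions come from approximate solutions of one model. The related multi-localization picture \cite{multi} explains how light modes can arise, but does not exclude other ways of producing them.

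Several general results are known. De Luca, De Ponti, Mondino and Tomasiello \cite{cheeger,harm} bound KK masses by Cheeger constants in any dimension. Their upper bounds on the second mass assume an energy condition, involve the largest gradient of the warping, and have non-optimal constants. Bonifacio and Hinterbichler \cite{bh} find that consecutive masses differ by at most a factor of two in stable Minkowski vacua.

With one extra dimension, the problem is that of a vibrating string. Ashbaugh and Benguria \cite{ab2} give a bound which in our notation is $m_k/m_1\le k\,e^{3(\max A-\min A)}$, and extremal ratios for strings of bounded density were studied in \cite{keller,mw}. These results depend on the total warping, which is enormous in a brane world whether or not it has a turn-around. For symmetric profiles without a turn-around one has $m_k\le k\,m_1$ \cite{huang,kiss}. The same bound was claimed without symmetry in \cite{hedhly}, but we will see that it then fails. Lastly, depths of wells are known to govern the small eigenvalues of a weighted Laplacian asymptotically, as the wells become infinitely deep \cite{lnv}.

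Here we find the optimal upper bound on every ratio of KK masses in terms of the number and depth of the turn-arounds. It holds at finite depth and does not depend on the total warping, its gradient, or the size of the extra dimension. In particular, $r$ turn-arounds can separate at most $r$ massive gravitons from the tower by a factor of three or more. We then prove a converse under the null energy condition, and determine the couplings of the two gravitons. At the end we return to the model of \cite{th}.

Our proof builds on the method of Ashbaugh and Benguria \cite{ab1}, who compared the Pr\"ufer phase of one solution with a multiple of the phase of another, and showed optimality with nearly decoupled wells. We replace the multiple by a nonlinear function and show that the comparison survives an arbitrarily large fall in the warp factor. Two-valued extremal profiles like the ones we use also occur in \cite{keller,mw,osting}.

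\section{The Background}

We consider five-dimensional Einstein gravity with minimally coupled matter and any number of branes. The branes carry no Einstein--Hilbert terms of their own. In the conformal coordinate the metric is
\begin{equation}
ds^2=e^{2A(z)}\left(g_{ij}dx^idx^j+dz^2\right),\qquad 0\le z\le \ell ,
\end{equation}
where $g_{ij}$ is $AdS_4$, Minkowski or $dS_4$, and the end points are orbifold fixed points. The function $A$ is continuous and piecewise smooth, with kinks at any interior branes. It is otherwise arbitrary. We write $\rho=e^{3A}$.

The depth of the $s$-th deepest turn-around is
\begin{equation}
\Delta_s=\sup\ \min_{1\le i\le s}\Big\{\min\big[A(p_{i-1}),A(p_i)\big]-A(q_i)\Big\},
\label{depth}
\end{equation}
where the supremum is over $0\le p_0<q_1<p_1<\dots<q_s<p_s\le\ell$. This is the usual notion of persistence, or topographic prominence. We have $\Delta_1\ge\Delta_2\ge\dots\ge0$, and $\Delta_{r+1}=0$ means that there are at most $r$ turn-arounds.

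The model of \cite{big,th} has $dy=e^Adz$ and
\begin{equation}
e^{A}=\frac{\cosh((y-y_0)/L)}{\cosh(y_0/L)},\qquad 0\le y\le y_c ,
\label{model}
\end{equation}
with $AdS_4$ radius $\hat L=L\cosh(y_0/L)$. Here $\Delta_2=0$. For $y_c\le y_0$ we also have $\Delta_1=0$, while for $y_c>y_0$
\begin{equation}
e^{\Delta_1}=\cosh\frac{\min(y_0,\,y_c-y_0)}{L}.
\end{equation}

\section{The Light Gravitons}

\subsection{The Massless Mode and the KK Tower}

Whatever the matter content, the graviton profiles obey \cite{thick,be}
\begin{equation}
-(\rho u_n')'=m_n^2\rho u_n,\qquad u_n'(0)=u_n'(\ell)=0,\qquad \int_0^\ell\rho u_n^2\,dz=1 .
\label{modes}
\end{equation}
The masses are $0=m_0<m_1<m_2<\cdots$, and $u_0$ is constant. Up to normalization, the wavefunctions of \cite{th} are $\rho^{1/2}u_n$. Setting $v=\rho u'$ shows that the nonzero masses are also the spectrum of
\begin{equation}
-(\rho^{-1}v')'=m^2\rho^{-1}v,\qquad v(0)=v(\ell)=0 .
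\label{dual}
\end{equation}

We need some standard facts from Sturm--Liouville theory. For a real nonzero solution of $-(\rho w')'=\omega^2\rho w$ with $\omega>0$, define a continuous phase by $\tan\theta=-\rho w'/w$. It satisfies
\begin{equation}
\theta'=\rho^{-1}\sin^2\theta+\omega^2\rho\cos^2\theta>0 .
\end{equation}
On any interval, the final value of $\theta$ increases strictly with $\omega$ and with the initial value. Adding $\pi$ to the initial value adds $\pi$ to the final one. If $\theta(0)=0$, then $\theta(\ell)=n\pi$ precisely when $\omega=m_n$.

By the {\it mixed problem} on an interval we mean the problem with $w=0$ at one end and $w'=0$ at the other. We call its frequencies $\mu_1<\mu_2<\cdots$. At $\omega=\mu_k$, the phase of the eigenfunction advances by $(2k-1)\pi/2$.

\subsection{The Gap Above an Ultralight Mode}

\subsubsection{Finding the Constants}

Let $D_t(\varphi)=\cos^2\varphi+t^2\sin^2\varphi$. For $R\ge1$ and real $n\ge1$, let $\Psi$ solve
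\begin{equation}
\frac{d\Psi}{d\varphi}=n\min_{1\le t\le R}\frac{D_t(\Psi)}{D_t(\varphi)},\qquad \Psi(0)=0,\qquad 0\le\varphi\le\frac\pi2 .
\label{psi}
\end{equation}
The right side is Lipschitz and is at least $n/R^2$. For $n=1$ the solution is $\Psi=\varphi$. Hence $\Psi(\pi/2)$ increases continuously and strictly from $\pi/2$ to infinity with $n$. For each integer $k\ge2$ we define $n_k(R)>1$ as the unique $n$ for which
\begin{equation}
\Psi(\pi/2)=(2k-1)\,\pi/2 .
\label{nk}
\end{equation}
Our main result is the following.

\begin{result}
Let $r\ge0$ and $i>j\ge1$ be integers, and let $\Delta\ge0$. If $\Delta_{r+1}\le\Delta$, then
\begin{equation}
\frac{m_{r+i}}{m_{r+j}}<n_k\big(e^{3\Delta}\big),\qquad k=\lceil i/j\rceil .
\label{main}
\end{equation}
For every $r,i,j$ and $\Delta$, the right side is the supremum of the left side over smooth warp factors with $\Delta_{r+1}\le\Delta$. For $r\ge1$, the ratio $m_{r+1}/m_r$ is unbounded in the same class. The constants satisfy
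\begin{equation}
n_k(1)=2k-1,\qquad \frac{n_2(R)-1}{n_2(R)+1}=\frac2\pi\arctan\sqrt R .
\label{closed}
\end{equation}
\end{result}

The inequality in the abstract is the case $r=s-1$, $j=1$, $i=2$.

We start with (\ref{closed}). For $R=1$ we have $\Psi=n\varphi$, which gives the first formula. For fixed $t$, define $\tilde\varphi$ by $\tan\tilde\varphi=t\tan\varphi$, choosing the continuous branch that equals $\varphi$ at multiples of $\pi/2$. Define $\tilde\Psi$ from $\Psi$ in the same way. Then
\begin{equation}
\frac{d\tilde\varphi}{d\varphi}=\frac{t}{D_t(\varphi)},\qquad
\sin2\tilde\varphi=\frac{t\sin2\varphi}{D_t(\varphi)} .
\label{tilde}
\end{equation}
For every $t\in[1,R]$, equation (\ref{psi}) therefore gives
\begin{equation}
0<\frac{d\tilde\Psi}{d\tilde\varphi}\le n ,
\label{slope}
\end{equation}
with equality wherever $t$ is a minimizer.

Now let $R>1$. The minimizer is $t=1$ if $\sin^2\Psi>\sin^2\varphi$, and $t=R$ if $\sin^2\Psi<\sin^2\varphi$. These regions are separated by the lines $\Psi=N\pi\pm\varphi$ with $N$ an integer. On these lines $d\Psi/d\varphi=n>1$, so each is met at most once.

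For $k=2$ we have $\Psi=n\varphi$ until the line $\Psi=\pi-\varphi$ is met, at $\varphi=\beta=\pi/(n+1)$. The next line, $\Psi=\pi+\varphi$, is met at the end point. In between $t=R$, so
\[
\frac{3\pi}{2}-(\pi-\tilde\beta)=n\Big(\frac\pi2-\tilde\beta\Big),
\qquad\text{that is,}\qquad
\tilde\beta=\frac\pi2\,\frac{n-1}{n+1}=\frac\pi2-\beta .
\]
Together with $\tan\tilde\beta=R\tan\beta$, this gives $\tan\tilde\beta=\sqrt R$, which is the second formula.

The next inequality is what makes the bound independent of the total warping.

\begin{lemma}
For $n=n_k(R)$ and $0\le\varphi\le\pi/2$,
\begin{equation}
\frac{d\Psi}{d\varphi}\,\sin2\varphi\ \ge\ \sin2\Psi .
\label{drift}
\end{equation}
\end{lemma}

To prove it, fix a point and let $t$ be a minimizer there. By (\ref{tilde}), the claim at that point is $n\sin2\tilde\varphi\ge\sin2\tilde\Psi$. Put $\delta=\min(\tilde\varphi,\pi/2-\tilde\varphi)$. At both ends of the interval $\tilde\Psi$ is a multiple of $\pi/2$, and (\ref{slope}) holds throughout for this fixed $t$. So at our point $\tilde\Psi$ is within $n\delta$ of a multiple of $\pi/2$. With $\alpha=\min(2n\delta,\pi/2)$, concavity of the sine gives
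\[
|\sin2\tilde\Psi|\le\sin\alpha\le n\sin(\alpha/n)\le n\sin2\delta=n\sin2\tilde\varphi ,
\]
as required.

\subsubsection{A Quarter of a Wave}

\begin{lemma}
Consider the mixed problem on an interval. Suppose that $\rho(z_2)\le R\rho(z_1)$ whenever $z_2$ is further than $z_1$ from the end at which $w=0$. Then $\mu_k\le n_k(R)\,\mu_1$.
\end{lemma}

After a reflection, we may take the interval to be $[c,b]$ with $w(c)=0$. Define
\[
\sigma(z)=\min_{[c,z]}\rho,\qquad t(z)=\frac{\rho}{\sigma},\qquad \gamma(z)=-\frac{\sigma'}{2\sigma}.
\]
The function $\sigma$ is positive, Lipschitz and nonincreasing. Thus $\gamma$ is bounded and nonnegative, and the hypothesis says that $1\le t\le R$.

Introduce a second phase by $\tan\phi=\omega\sigma w/(\rho w')$ and $\phi(c)=0$. It passes through multiples of $\pi/2$ at the same points as $\theta$. Differentiating, we find almost everywhere
\begin{equation}
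\phi'=\frac{\omega}{t}\,D_t(\phi)-\gamma\sin2\phi .
\label{phase}
\end{equation}
Let $\varphi(z)$ be the solution for $\omega=\mu_1$. It stays in $[0,\pi/2]$ and ends at $\varphi(b)=\pi/2$. Put $n=n_k(R)$ and $\chi(z)=\Psi(\varphi(z))$. Using (\ref{psi}) for the first term below and (\ref{drift}) for the second,
\[
\chi'=\frac{d\Psi}{d\varphi}\Big[\frac{\mu_1}{t}D_t(\varphi)-\gamma\sin2\varphi\Big]
\le\frac{n\mu_1}{t}D_t(\chi)-\gamma\sin2\chi .
\]
So $\chi$ is a subsolution of (\ref{phase}) for $\omega=n\mu_1$, with $\chi(c)=0$. The right side of (\ref{phase}) is uniformly Lipschitz in $\phi$. The solution at this frequency therefore satisfies $\phi(b)\ge\chi(b)=(2k-1)\pi/2$. Hence $n\mu_1\ge\mu_k$, which proves the lemma.

\subsubsection{Counting the Turn-Arounds}

We now prove (\ref{main}). Set $R=e^{3\Delta}$ and $m=m_{r+j}$. The zeros of $u_{r+j}'$ divide $[0,\ell]$ into $r+j$ intervals, which we call half-waves. Each half-wave $[a,b]$ contains one node $c$. The mixed problems on $[a,c]$ and $[c,b]$, with $w(c)=0$, both have $\mu_1=m$.

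Call a half-wave {\it deep} if it contains points $p<q<p'$ with
\[
\min[A(p),A(p')]-A(q)>\Delta ,
\]
and {\it shallow} otherwise. There are at most $r$ deep half-waves. Indeed, suppose there were $r+1$. Take such a triple in each, and between successive points $q$ keep the higher of the two points $p'$, $p$. Then (\ref{depth}) would give $\Delta_{r+1}>\Delta$. So at least $j$ half-waves are shallow.

In a shallow half-wave, Lemma 2 applies on at least one side of the node. To see this, let $p$ be a maximum point of $A$ on $[a,b]$. If $p\le c$, then $A(z_2)-A(z_1)\le\Delta$ for $c\le z_1<z_2\le b$, since otherwise the triple $p,z_1,z_2$ would make the half-wave deep. If $p\ge c$, the same argument applies to $[a,c]$.

Now follow the phase $\theta$ at the frequency $\omega=n_k(R)\,m$, starting from $\theta(0)=0$. Suppose it enters a half-wave with $\theta(a)\ge N\pi$. Since $\omega>\mu_1$ on both sides of the node, we get $\theta(c)>N\pi+\pi/2$ and then $\theta(b)>(N+1)\pi$.

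If the half-wave is shallow, then $\omega\ge\mu_k$ on one side. On that side our lower bound on the phase advances by $(2k-1)\pi/2$ instead of $\pi/2$. Hence $\theta(b)>(N+k)\pi$. Adding over the half-waves,
\[
\theta(\ell)>\big[r+j+(k-1)j\big]\pi=(r+kj)\pi .
\]
Thus $m_{r+kj}<n_k(R)\,m_{r+j}$. Since $i\le kj$, this proves (\ref{main}).

\subsubsection{The Bound is Optimal}

We first allow $\rho$ to be a step function, with $w$ and $\rho w'$ continuous. Let $t(\varphi)\in\{1,R\}$ be the minimizer along the solution of (\ref{psi}) with $n=n_k(R)$. As we saw, it switches finitely many times. Define a layered profile $\rho_*$ by
\[
dz=\frac{t\,d\varphi}{D_t(\varphi)},\qquad \rho_*=t .
\]
Equation (\ref{phase}) holds for it with $\sigma=1$ and $\gamma=0$. The solution is $\varphi$ for $\omega=1$ and $\Psi(\varphi)$ for $\omega=n$. So the mixed problem for $\rho_*$, with $w=0$ on the left, has $\mu_1=1$ and $\mu_k=n_k(R)$.

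Next we build a full profile from blocks. We begin with $2r+1$ slabs of thickness $h<\pi/n_k(R)$, on which $\rho=1,\epsilon,1,\dots,\epsilon,1$. After them we place $j$ layered blocks, with $\rho=\epsilon\rho_*,\ \epsilon^2\rho_*,\dots,\epsilon^j\rho_*$. For $\epsilon<1/R$, a point $q_i$ in (\ref{depth}) of depth greater than $\Delta$ must lie in one of the $r$ low slabs. No two such points lie in the same slab, so $\Delta_{r+1}\le\Delta$.

In each block use the variables $(w,\rho w')$, with the power of $\epsilon$ removed from $\rho$. The transfer matrix across a block is then independent of $\epsilon$ and entire in $\omega^2$. Up to a scalar factor, the matching matrix is ${\rm diag}(\epsilon,1)$ where the power of $\epsilon$ increases, and ${\rm diag}(1,\epsilon)$ where it decreases. The squared masses are the zeros of the lower left entry of the product of all these matrices.

As $\epsilon\to0$, the matching matrices become projections of rank one. That entry therefore converges, locally uniformly in $\omega^2$, to the product of the characteristic functions of the separate blocks. The high slabs acquire Neumann conditions, the low slabs Dirichlet conditions, and the layered blocks the mixed conditions above. By Hurwitz's theorem the zeros converge with their multiplicities.

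All nonzero frequencies of the slabs exceed $\mu_k$. The limiting spectrum thus begins with $r+1$ zeros, followed by $\mu_1,\dots,\mu_k$, each repeated $j$ times. Consequently
\[
m_r\to0,\qquad m_{r+1},\dots,m_{r+j}\to1,\qquad m_{r+i}\to n_k(R).
\]

Finally, at fixed $\epsilon$, replace each jump by a narrow smooth monotone step. The sequence of local extreme values of $A$ is unchanged, and hence so are the depths. As the steps narrow, $\rho$ and $1/\rho$ converge in $L^1$, so the transfer matrices and the masses converge. This completes the proof of Result 1.

\subsubsection{What if There is No Turn-Around?}

For $\Delta_1=0$ we obtain the optimal bounds
\begin{equation}
m_k<(2k-1)\,m_1\quad(k\ge2),\qquad m_{s+1}<3\,m_s\quad(s\ge1).
\label{three}
\end{equation}
In the coordinate $X=\int\rho\,dz$, equation (\ref{dual}) describes a string with fixed ends and density $\rho^{-2}$. The condition $\Delta_1=0$ says that this density has a single well. Theorem 1 of \cite{hedhly} would then give $m_2\le2m_1$, in conflict with the optimality of (\ref{three}).

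An explicit example settles the matter. Take $\rho=Q>1$ on $[0,1]$ and $\rho=1$ on $[1,3]$. The masses solve
\[
\sin m\,\big[(Q+1)\cos2m+1\big]=0 .
\]
So $m_1<\pi/3$ and $m_2=\pi-m_1>2m_1$, and $m_2/m_1\to3$ as $Q\to\infty$.

\subsection{Finding the Mass}

Result 1 shows that a deep turn-around is necessary for an isolated light mode. Without an energy condition it need not produce a light mode, because it could be extremely narrow. For $AdS_4$ slices of radius $\hat L$, the null energy condition prevents this. With $f=e^{-A}$, the condition reads
\begin{equation}
f''+f/\hat L^2\ge0
\label{nec}
\end{equation}
on $(0,\ell)$, including any delta functions at interior branes.

In the model (\ref{model}) we have $f\propto\cos x$, where $x=(z-z_0)/\hat L$ and $z_0$ is the turn-around. With $E=m^2\hat L^2$, equation (\ref{dual}) becomes
\begin{equation}
-\frac{d}{dx}\Big(\cos^3x\,\frac{dv}{dx}\Big)=E\,v\cos^3x .
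\label{sphere}
\end{equation}
Let $E_*(\Delta)$ and $v_*$ be its lowest Dirichlet eigenvalue and eigenfunction on $|x|\le x_*$, where $\cos x_*=e^{-\Delta}$. This is the first KK mode of the symmetric two-brane model of depth $\Delta$. For large $\Delta$ one has $E_*\approx3e^{-2\Delta}$ \cite{big,th}.

\begin{result}
If (\ref{nec}) holds and $\Delta_s\ge\Delta>0$, then $m_s^2\hat L^2\le E_*(\Delta)$. Equality is attained for every $s$ and $\Delta$.
\end{result}

Set $\hat L=1$. A positive supremum in (\ref{depth}) is attained. In each of the $s$ intervals $[p_{i-1},p_i]$, take a maximum point $z_*$ of $f$ and normalize $f(z_*)=1$. Let $(a,b)$ be the largest interval around $z_*$ on which $f>e^{-\Delta}$. It lies in $[p_{i-1},p_i]$, and $f(a)=f(b)=e^{-\Delta}$.

At a point $z\in(a,b)$ where $f$ is smooth, (\ref{nec}) implies
\[
f(z+\zeta)\ge f(z)\cos\zeta+f'(z)\sin\zeta
\]
for $|\zeta|\le\pi/2$, as long as $z+\zeta$ lies in $[a,b]$. Move in the direction in which the right side increases. It rises to $\sqrt{f^2+f'^2}$ within a distance $\pi/2$. Meanwhile $f\ge f(z)$, so we do not leave $(a,b)$. It follows that $f^2+f'^2\le1$, so $\arccos f$ is Lipschitz with constant one.

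Define $x(z)$ as the maximum of $\arccos f$ between $z_*$ and $z$, taken with the sign of $z-z_*$. It runs from $-x_*$ to $x_*$, with $0\le x'\le1$. Also $f\ge\cos x$, with equality wherever $x'>0$. The trial function $v=v_*(x(z))$ therefore satisfies
\[
\int_a^b f^3v'^2dz\le\int\Big(\frac{dv_*}{dx}\Big)^2\cos^3x\,dx
=E_*\int v_*^2\cos^3x\,dx\le E_*\int_a^b f^3v^2dz .
\]
We have $s$ such functions, supported on intervals with disjoint interiors. The min-max principle for (\ref{dual}) gives the bound.

For equality, join $s$ copies of the symmetric model at their positive tension branes. Continuing $v_*$ by odd reflection gives an eigenfunction with $s-1$ interior zeros, so $m_s^2=E_*$.

\section{Implications}

\subsection{The Newton Potential}

The strength with which mode $n$ couples to sources on the first brane is proportional to $u_n(0)^2$. As in \cite{th}, we leave aside the factor due to the tensor structure of the propagator.

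\subsubsection{One Turn-Around}

Suppose $A$ is nonincreasing on $[0,z_0]$ and nondecreasing on $[z_0,\ell]$, with $0<z_0<\ell$. Define the warped volumes and the dimensionless couplings
\[
W_1=\int_0^{z_0}\rho\,dz,\qquad W_2=\int_{z_0}^\ell\rho\,dz,\qquad W=W_1+W_2,\qquad g_n=W_1u_n(0)^2 .
\]

\begin{result}
For every such warp factor,
\begin{equation}
g_0=\frac{W_1}{W},\qquad
\left|\sqrt{g_1}-\sqrt{\frac{W_2}{W}}\right|\le3\sqrt5\,\frac{m_1}{m_2}.
\label{coupling}
\end{equation}
\end{result}

Thus, when $m_1\ll m_2$, the two gravitons are comparably important exactly when the two warped volumes are comparable. Their combined strength, $g_0+g_1=1+O(m_1/m_2)$, is insensitive to what lies beyond the turn-around.

The formula for $g_0$ follows from $u_0^2=1/W$. For $g_1$, let $\nu_1<\nu_2$ be the first two nonzero Neumann frequencies of $[0,z_0]$ taken alone. At $\omega=\nu_2$ the phase reaches $2\pi$ already at $z_0$, so $m_2<\nu_2$. By (\ref{three}), $\nu_2<3\nu_1$. The same holds on the other side. On each side we therefore have the Poincar\'e inequality
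\begin{equation}
\int\rho\,(w-\bar w)^2dz\le\frac1{\nu^2}\int\rho\,w'^2dz,\qquad \nu=\frac{m_2}{3},
\label{poincare}
\end{equation}
where $\bar w$ is the mean of $w$ on that side with weight $\rho$.

The mode $u_1$ is monotone, and we take it to be decreasing. Its two means obey $W_1\bar u_L+W_2\bar u_R=0$. Define $\kappa\in[0,1]$ by $\kappa^2=W_1\bar u_L^2+W_2\bar u_R^2$. Adding the two inequalities (\ref{poincare}), we obtain
\begin{equation}
\sqrt{W_1}\,\bar u_L=\kappa\sqrt{W_2/W},\qquad 1-\kappa\le\sqrt{1-\kappa^2}\le m_1/\nu .
\label{mean}
\end{equation}

It remains to compare $\bar u_L$ with the value on the brane. Let $T(z)=\int_z^{z_0}\rho$ and $I=\int_0^{z_0}T^2/\rho$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}
0\le u_1(0)-\bar u_L=-\frac1{W_1}\int_0^{z_0}Tu_1'\,dz\le\frac{m_1\sqrt I}{W_1}.
\label{point}
\end{equation}
We claim that $I\le5W_1/\nu^2$. Take $\chi(z)=\int_0^zT/\rho$, and let $\langle\cdot\rangle$ denote the weighted mean on $[0,z_0]$. Then $\langle\chi\rangle=I/W_1$ and $\int\rho\chi'^2=I$.

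The variable $\xi=T/W_1$ is uniformly distributed on $[0,1]$ for this mean, and
\[
\chi=W_1^2\int_\xi^1\xi'\rho^{-2}\,d\xi' .
\]
Since $\rho^{-2}$ is nonincreasing in $\xi$, the function $\chi$ is a positive superposition of the functions $\chi_a=\max(a^2-\xi^2,0)$ with $0<a\le1$. For $a\le b\le1$,
\[
\langle\chi_a\chi_b\rangle=\tfrac23a^3b^2-\tfrac2{15}a^5\ge\tfrac8{15}a^3b^3
=\tfrac65\langle\chi_a\rangle\langle\chi_b\rangle .
\]
So the variance of $\chi$ is at least $\langle\chi\rangle^2/5$, and (\ref{poincare}) gives the claim. By (\ref{mean}) and (\ref{point}), the difference $\sqrt{g_1}-\sqrt{W_2/W}$ lies between $-m_1/\nu$ and $\sqrt5\,m_1/\nu$. This proves (\ref{coupling}).

\subsubsection{No Turn-Around}

One might try to obtain two gravitons without a mass gap, by making the rest of the tower weakly coupled. A falling warp factor restricts this possibility too. Up to a constant, the effective squared Planck mass at wavelength $\lambda$ is $Y(\lambda)$, where
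\begin{equation}
\frac1{Y(\lambda)}=\sum_{n\ge0}\frac{u_n(0)^2}{1+m_n^2\lambda^2}.
\label{Y}
\end{equation}
For flat slices, $1/\lambda$ is the Euclidean momentum.

\begin{result}
If $A$ is nonincreasing, then $Y$ is a concave function of $\lambda>0$.
\end{result}

Keeping only $n=0,1$ in (\ref{Y}) would give a function that is strictly convex for $3m_1^2\lambda^2<1+u_1(0)^2/u_0^2$. The rest of the tower must therefore be strong enough to cancel this convexity throughout that range.

For the proof, let $w>0$ solve $(\rho w')'=\rho w/\lambda^2$ with $w'(\ell)=0$. Put $Y(z,\lambda)=-\lambda^2\rho w'/w$ and $\eta=Y/\lambda\ge0$. The mode expansion of the Green function shows that $Y(0,\lambda)$ is the function in (\ref{Y}). We have $Y'=\eta^2/\rho-\rho$ and $Y(\ell,\lambda)=0$. With a dot for $\partial/\partial\lambda$, it follows that
\begin{align*}
(\eta-\rho)'&=\frac{\eta+\rho}{\lambda\rho}\,(\eta-\rho)-\rho',\\
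\dot\eta'&=\frac{2\eta}{\lambda\rho}\,\dot\eta-\frac{\eta'}{\lambda},\\
\ddot Y'&=\frac{2\eta}{\lambda\rho}\,\ddot Y+\frac2\rho\,\dot\eta\Big(\dot\eta-\frac{2\eta}\lambda\Big).
\end{align*}
If $F'=aF+b$ with $b\ge0$ and $F(\ell)\le0$, then $F\le0$ on $[0,\ell]$. The first equation thus gives $\eta\le\rho$, and hence $\eta'\le0$. The second then gives $\dot\eta\le0$, and the third gives $\ddot Y\le0$.

\subsection{Two $AdS_4$ Branes}

For the model (\ref{model}), the KK spectrum is that of (\ref{sphere}) with Dirichlet conditions at the branes, $x=-x_0$ and $x=x_c$. Each $E_n$ is therefore continuous and strictly decreasing in $y_c$. The function $\sin x$ solves (\ref{sphere}) with $E=4$ and has only one zero in $|x|<\pi/2$. By Sturm comparison, $E_2>4$ for all positions of the branes. Result 2 then gives $m_1/m_2=O(e^{-\Delta_1})$ for large $\Delta_1$.

\subsubsection{\boldmath$y_c>y_0$}

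With $d_1=y_0/L$ and $d_2=(y_c-y_0)/L$, the ratio in Result 3 is
\begin{equation}
\frac{W_2}{W_1}=\frac{\sinh2d_2+2d_2}{\sinh2d_1+2d_1}\approx e^{2(y_c-2y_0)/L},
\end{equation}
where the last form holds for large $d_1$ and $d_2$. We recover the equidistance criterion of \cite{th}, together with its width. In this limit each graviton supplies at least a tenth of their combined strength when $|y_c-2y_0|\le L\ln3$. As $y_c\to\infty$ the masses converge, so (\ref{main}) holds in non-strict form for the Karch--Randall model.

\subsubsection{\boldmath$y_c=y_0$}

It was argued in \cite{th} that $E_1$ diverges in this limit. In fact it remains finite. On $[-x_0,0]$, write $v=\chi\sin x$ with $\chi(-x_0)=0$. Integration by parts gives
\[
E_1=4+\min_\chi\frac{\int(d\chi/dx)^2\sin^2x\cos^3x\,dx}{\int\chi^2\sin^2x\cos^3x\,dx}.
\]
For large $y_0/L$, let $\chi$ rise linearly from $0$ to $1$ over a length $\delta=\pi/2-x_0$ and then stay constant. The numerator is at most $8\delta^2$, and the denominator tends to $2/15$. Since $\sin\delta=1/\cosh(y_0/L)$,
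\begin{equation}
4<m_1^2\hat L^2\le4+O(e^{-2y_0/L}).
\end{equation}
The second graviton is indeed lost, but this happens because it becomes the lowest member of the ordinary tower. It is the $E=4$ state that \cite{th} lists among the other KK modes.

\subsection{The Hierarchy of Masses}

Result 1 can be read as a requirement on model building. If $s$ massive gravitons are to lie below the rest of the tower by a factor $H=m_{s+1}/m_s\ge3$, there must be $s$ turn-arounds with
\begin{equation}
e^{3\Delta_s}>\cot^2\frac{\pi}{H+1}.
\end{equation}
For example, a cosmological Compton wavelength for the first mode and a submillimetre one for the second correspond to $H\sim10^{30}$. This requires $\Delta_1>45$, whatever the bulk matter.

For Minkowski slices the null energy condition becomes $f''\ge0$, which forces $\Delta_1=0$. This agrees with the need for negative tension in \cite{pmp}. The profiles that approach our bound (\ref{main}) were not required to obey an energy condition, so there is no conflict with the factor of two in \cite{bh}.

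\section{Conclusion}

The link between turn-arounds and ultralight gravitons holds for every five-dimensional warp factor. The gap above the $s$-th massive graviton is limited by the depth of the $s$-th deepest turn-around, and we have found the best possible limit, for this and every other ratio of masses. For $AdS_4$ slices obeying the null energy condition, deep turn-arounds also guarantee light gravitons, and the symmetric two-brane model gives the largest mass at a given depth. The equidistance criterion of that model is a special case of the equality of two warped volumes.

Our arguments use the fact that there is a single extra dimension, and they do not cover branes with their own Einstein--Hilbert terms. It would be interesting to know what replaces the depth of a turn-around in those settings.

\begin{thebibliography}{99}
\bibitem{rs} L.~Randall and R.~Sundrum, {\it A large mass hierarchy from a small extra dimension}, hep-ph/9905221.
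\bibitem{pmp} I.~Kogan, S.~Mouslopoulos, A.~Papazoglou, G.~Ross and J.~Santiago, Nucl. Phys. B584 (2000) 313.
\bibitem{kr} A.~Karch and L.~Randall, {\it Locally localized gravity}, hep-th/0011156.
\bibitem{big} I.~Kogan, S.~Mouslopoulos and A.~Papazoglou, {\it A new bigravity model with exclusively positive branes}, hep-th/0011141.
\bibitem{th} S.~Thambyahpillai, {\it A closer look at two $AdS_4$ branes in an $AdS_5$ bulk}, hep-th/0409190.
\bibitem{multi} I.~Kogan, S.~Mouslopoulos, A.~Papazoglou and G.~Ross, {\it Multi-localization in multi-brane worlds}, hep-th/0107307.
\bibitem{cheeger} G.~B.~De Luca, N.~De Ponti, A.~Mondino and A.~Tomasiello, {\it Cheeger bounds on spin-two fields}, arXiv:2109.11560.
\bibitem{harm} G.~B.~De Luca, N.~De Ponti, A.~Mondino and A.~Tomasiello, {\it Harmonic functions and gravity localization}, arXiv:2306.05456.
\bibitem{bh} J.~Bonifacio and K.~Hinterbichler, {\it Unitarization from geometry}, arXiv:1910.04767.
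\bibitem{ab2} M.~Ashbaugh and R.~Benguria, {\it Eigenvalue ratios for Sturm--Liouville operators}, J. Differential Equations 103 (1993) 205.
\bibitem{keller} J.~B.~Keller, {\it The minimum ratio of two eigenvalues}, SIAM J. Appl. Math. 31 (1976) 485.
\bibitem{mw} T.~Mahar and B.~Willner, {\it An extremal eigenvalue problem}, Comm. Pure Appl. Math. 29 (1976) 517.
\bibitem{huang} M.-J.~Huang, {\it On the eigenvalue ratio for vibrating strings}, Proc. Amer. Math. Soc. 127 (1999) 1805.
\bibitem{kiss} M.~Kiss, {\it Eigenvalue ratios of vibrating strings}, Acta Math. Hungar. 110 (2006) 253.
\bibitem{hedhly} J.~Hedhly, {\it Eigenvalue ratios for vibrating string equations with single-well densities}, arXiv:2111.01728.
\bibitem{lnv} D.~Le Peutrec, F.~Nier and C.~Viterbo, {\it Bar codes of persistent cohomology and Arrhenius law for $p$-forms}, arXiv:2002.06949.
\bibitem{ab1} M.~Ashbaugh and R.~Benguria, {\it Optimal bounds for ratios of eigenvalues of one-dimensional Schr\"odinger operators with Dirichlet boundary conditions and positive potentials}, Commun. Math. Phys. 124 (1989) 403.
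\bibitem{osting} B.~Osting, {\it Bragg structure and the first spectral gap}, Appl. Math. Lett. 25 (2012) 1926.
\bibitem{thick} C.~Cs\'aki, J.~Erlich, T.~Hollowood and Y.~Shirman, {\it Universal aspects of gravity localized on thick branes}, hep-th/0001033.
\bibitem{be} C.~Bachas and J.~Estes, {\it Spin-2 spectrum of defect theories}, arXiv:1103.2800.
\end{thebibliography}
\end{document}
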